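\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\As}{\mathsf{A}_{1,0}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Free zinbiel sub-algebras:\\ two generators versus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

The shuffle product of words, which governs the multiplication of
iterated integrals, splits into two halves according to the factor
that provides the first letter. With one of these halves, written
$\prec$, the span of the non-empty words is the free zinbiel algebra of
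Loday \cite{loday}. The words in $0,1$ that begin with $1$ and end
with $0$ encode multiple zeta values. They span a zinbiel sub-algebra
$\As$, which is not free.

While looking for new bases of motivic multiple zeta values, Chapoton
proved that the words $10$, $100$ and $110$ give free sub-algebras of
$\As$: for $(u,v)\neq(0,0)$, the sub-algebra $C_{u,v}$ generated by
\begin{equation*}
  z_2=[10] \quad\text{and}\quad z_3=u\,[100]+v\,[110]
\end{equation*}
is free on these two elements \cite[Theorem 1]{chapoton}. He also
asked whether five larger sub-algebras, labelled (A) to (E), are free.

\medskip

This article treats the question of freeness for arbitrary elements of
a free zinbiel algebra in characteristic zero. The answer changes
abruptly between two and three generators.

For two generators, there is only the obvious obstruction. \emph{Two
elements are free generators of the sub-algebra that they generate,
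unless both lie in a sub-algebra with one generator} (Theorem
\ref{thm_two}). For homogeneous elements $f,g$ of degrees $m,n$, it is
enough to test the single identity $n\,f\prec g=m\,g\prec f$.

For three generators, no effective criterion exists. From any
Diophantine equation, we build three homogeneous elements that form a
free family exactly when the equation has no solution (Theorem
\ref{thm_three}). It follows that \emph{freeness of $n$ elements is
decidable if and only if $n\leq 2$}, and this remains true for
homogeneous elements of $\As$ (Theorem \ref{thm_undecidable}). The proof
relies on a necessary and sufficient condition for freeness, valid for
all families (Theorem \ref{thm_criterion}).

We also answer the five questions of Chapoton: the algebras (A), (B)
and (C) are free, whereas (D) and (E) are not (Theorem \ref{thm_words}).
His conjectures about the map to motivic multiple zeta values are not
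considered here.

\medskip

The earlier freeness results known to us concern particular families.
Naurazbekova \cite{naurazbekova} constructed free sub-algebras of
countable rank. Case (B) already follows from the duality theorem of
Nakamura, see \cite[Note 4.6]{nakamura}. Recently, Bachmann
\cite[\S 4]{bachmann} proved that the pairs $([xx],[xxy]+[xyx])$ and
$([x],[xy])$ are free. His proof, like that of Chapoton, rests on
leading words, and these pairs are special cases of Theorem
\ref{thm_two}.

Our results have analogues for other kinds of algebras. Pairs of
elements in free Poisson algebras were treated by Makar-Limanov and
Shestakov \cite{mls} and by Umirbaev \cite{umirbaev_poisson}. Freeness of
finite families in free associative algebras is undecidable by
\cite{umirbaev_assoc}. Two ideas used below are borrowed. Lemma
\ref{lem_ddms} adapts to our setting a theorem of Deneufch\^atel,
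Duchamp, Hoang Ngoc Minh and Solomon \cite{ddms}, together with its
proof. The translation of a Diophantine equation into an operator acting
diagonally on monomials is classical, see for instance \cite{denef}.

\section{Zinbiel algebras and differential forms}

Let $k$ be a field of characteristic zero and $X$ a finite alphabet. Let
$R$ be the shuffle algebra on $X$ over $k$, graded by the length of
words. Words are written between brackets, and juxtaposition outside
brackets denotes the shuffle product. A letter is identified with a word
of length one. For example, if $y$ and $t$ are letters, then
$yt=[yt]+[ty]$ and $t^n=n!\,[t^n]$.

Let $\ep:R\to k$ be the coefficient of the empty word and let $Z$ be its
kernel. We use two classical facts \cite[Theorems 6.1 and
3.1]{reutenauer}. By a theorem of Radford, $R$ is the polynomial ring on
the Lyndon words. By a theorem of Ree, the orthogonal in $Z$ of the Lie
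polynomials is the square $Z^2$ of the ideal $Z$, for the pairing that
makes the words orthonormal.

For $a\in X$, let $\partial_a$ be the linear map that erases the first
letter of a word if this letter is $a$, and sends the other words to
zero. This is a derivation of $R$. Let $\Omega$ be the free $R$-module
on symbols $da$ for $a\in X$, and set
\begin{equation*}
  df=\sum_{a\in X}\partial_a(f)\,da .
\end{equation*}
The derivation $d$ has kernel $k$ and restricts to a bijection from $Z$
to $\Omega$, whose inverse is denoted by $\int$. The half-shuffle
product is
\begin{equation*}
  f\prec g=\int g\,df ,
\end{equation*}
and $(Z,\prec)$ is the free zinbiel algebra on $X$ \cite{loday}. From now
on, a \textbf{sub-algebra} is a subspace of $Z$ closed under $\prec$, and
a \textbf{subring} is a subspace of $R$ that contains the unit and is
closed under the shuffle product.

Let $(f_i)_{i\in I}$ be a family in $Z$. For finite sequences $\bj$ in
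$I$, define
\begin{equation*}
  \K(\emptyset)=1,\qquad \K(i\bj)=\int \K(\bj)\,df_i .
\end{equation*}
For $\bj$ non-empty, $\K(\bj)$ is the image of the word $\bj$ under the
zinbiel morphism that sends each letter $i$ to $f_i$. The family is
\textbf{free} if this morphism is injective, that is, if the $\K(\bj)$
are linearly independent.

We always denote by $B$ the span of the $\K(\bj)$. It is a subring, equal
to the direct sum of $k$ and the sub-algebra generated by the family. By
construction, for $g\in R$,
\begin{equation}
  \label{eq_B}
  g\in B \iff dg\in\sum_i B\,df_i .
\end{equation}

\begin{lemma}
  \label{lem_basic}
  The family $(f_i)$ is free if and only if the forms $df_i$ are
  linearly independent over $B$.
\end{lemma}
\begin{proof}
  If the family is free, the forms $d\K(i\bj)=\K(\bj)\,df_i$ are
  independent over $k$, so the $df_i$ are independent over $B$.
  Conversely, suppose that the $df_i$ are independent over $B$. Take a
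  non-trivial relation $\sum c_\bj\K(\bj)=0$ whose longest sequence is
  as short as possible. Applying $\ep$ gives $c_\emptyset=0$. Applying
  $d$ gives $\sum_\bj c_{i\bj}\K(\bj)=0$ for every $i$. One of these
  shorter relations is non-trivial, a contradiction.
\end{proof}

The next lemma compares free families with abstractly free sub-algebras.

\begin{lemma}
  \label{lem_abstract}
  Let $L$ be a graded sub-algebra that is isomorphic to a free zinbiel
  algebra. Then every family of homogeneous elements of $L$ that is
  linearly independent modulo $L\prec L$ is free.
\end{lemma}
\begin{proof}
  After enlarging the family $(f_i)$, one can assume that it gives a
  basis of $L/(L\prec L)$. Let $L^+=k\oplus L$. The space $dL$ is a graded
  $L^+$-module. It is a free module, by Lemma \ref{lem_basic} applied to
  free generators of $L$. The graded map $\bigoplus_i L^+\to dL$ given by
  the $df_i$ is an isomorphism modulo the ideal $L$. By the graded
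  Nakayama lemma it is onto, hence split. Its kernel $N$ then satisfies
  $N=LN$ and is therefore zero. One concludes by Lemma \ref{lem_basic}.
\end{proof}

\section{Sub-algebras with two generators}

The sub-algebra generated by one element $h\in Z$ is $h\,k[h]$, as the
elements $\K(\bj)$ are then the $h^n/n!$.

\begin{thm}
  \label{thm_two}
  For $f$ and $g$ in $Z$, the following conditions are equivalent:
  \begin{itemize}
  \item[(i)] the pair $(f,g)$ is not free,
  \item[(ii)] $f$ and $g$ are algebraically dependent for the shuffle
    product,
  \item[(iii)] $f$ and $g$ belong to the sub-algebra generated by one
    element $h\in Z$.
  \end{itemize}
  If $f$ and $g$ are homogeneous of degrees $m$ and $n$, they are also
  equivalent to
  \begin{itemize}
  \item[(iv)] $n\,f\prec g=m\,g\prec f$.
  \end{itemize}
\end{thm}

\begin{proof}
  All conditions hold if $f$ or $g$ is zero, so assume that neither is.
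  Let $\ell_1,\dots,\ell_r$ be distinct Lyndon words such that
  $f,g\in k[\ell_1,\dots,\ell_r]$.

  Assume (i), and let $F=\Frac B$. By Lemma \ref{lem_basic}, one has
  $dg=\lambda\,df$ for some $\lambda\in F$. By \eqref{eq_B} and the
  quotient rule, there is then a map $\delta:F\to F$ such that
  \begin{equation*}
    dq=\delta(q)\,df\qquad\text{for all } q\in F .
  \end{equation*}
  Let $\mathfrak{g}$ be the space of $k$-derivations $\xi$ of $\Frac R$
  such that $\xi(q)=\delta(q)\,\xi(f)$ for all $q\in F$. It contains every
  $\partial_a$. Since $\delta(q)$ is again in $F$, one has for
  $\xi,\eta\in\mathfrak{g}$
  \begin{equation*}
    \xi\eta(q)=\delta^2(q)\,\xi(f)\,\eta(f)+\delta(q)\,\xi\eta(f).
  \end{equation*}
  The first term is symmetric in $\xi$ and $\eta$, so
  $[\xi,\eta]\in\mathfrak{g}$. Hence $\mathfrak{g}$ contains the Lie
  algebra $\mathfrak{l}$ generated by the $\partial_a$.

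  The linear forms $\ep\circ\xi$ for $\xi\in\mathfrak{l}$ are the
  pairings with the Lie polynomials. Their common kernel in $Z$ is $Z^2$,
  and the $\ell_j$ are linearly independent modulo $Z^2$. So there are
  $\xi_1,\dots,\xi_r$ in $\mathfrak{l}$ such that the matrix
  $(\xi_i(\ell_j))$ is sent by $\ep$ to the identity matrix. In
  particular, its determinant is not zero. By the chain rule,
  \begin{equation*}
    \sum_j \xi_i(\ell_j)\Big(\frac{\partial g}{\partial \ell_j}
    -\lambda\frac{\partial f}{\partial \ell_j}\Big)
    =\xi_i(g)-\lambda\,\xi_i(f)=0
  \end{equation*}
  for all $i$. The gradients of $f$ and $g$ are thus proportional, and
  (ii) follows from the Jacobian criterion.

  Assume (ii). By theorems of Gordan and Noether \cite[\S 1.2]{schinzel},
  a field of transcendence degree one between $k$ and
  $k(\ell_1,\dots,\ell_r)$ that contains a non-constant polynomial is
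  generated by one polynomial. So $k(f,g)=k(h)$, and one can take
  $h\in Z$. If $\phi(h)/\psi(h)$ lies in $R$, with $\phi$ and $\psi$
  coprime, then a B\'ezout identity shows that $\psi(h)$ is invertible
  in $R$, hence constant. Therefore $f$ and $g$ lie in
  $k[h]\cap Z=h\,k[h]$, which is (iii).

  Clearly (iii) implies (ii). Also (ii) implies (i), because two letters
  are algebraically independent in a shuffle algebra.

  Finally, let $f$ and $g$ be homogeneous. If (ii) holds, they satisfy a
  non-trivial polynomial relation whose terms all have the same degree
  in $R$. This shows that $f^n/g^m$ is algebraic over $k$, so its
  differential vanishes. This means $n\,g\,df=m\,f\,dg$, which is (iv).
  And (iv) obviously implies (i).
\end{proof}

For example, $z_2=[10]$ is a Lyndon word for the order $1<0$, hence one
of the variables of the polynomial ring $R$. If $z_2\in k[h]$, then
$k[h]=k[z_2]$. So the pair $(z_2,g)$ is free for \emph{every} $g\in Z$
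that is not a polynomial in $z_2$. Taking $g$ of degree $3$ gives back the
freeness of $C_{u,v}$.

\section{A criterion for arbitrary families}

Lemma \ref{lem_basic} involves the whole ring $B$, which is hard to
describe. We now show that only a small part of $B$ matters.

A subring $P$ is \textbf{stable} if it is preserved by every
$\partial_a$. We then write $\Omega_P=\bigoplus_a P\,da$. The following
lemma is a version of \cite[Theorem 1]{ddms} for rings with several
derivations.

\begin{lemma}
  \label{lem_ddms}
  Let $P$ be a stable subring. Let $(\omega_j)$ be a family in $\Omega_P$
  that is linearly independent over $k$ modulo $dP$. Then the elements
  defined by
  \begin{equation*}
    \J(\emptyset)=1,\qquad \J(j\bj)=\int \J(\bj)\,\omega_j
  \end{equation*}
  are linearly independent over $P$. In particular, the elements
  $\int\omega_j$ are algebraically independent over $P$.
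\end{lemma}
\begin{proof}
  Suppose that $\sum p_\bj\J(\bj)=0$ is a non-trivial relation with
  $p_\bj\in P$. Choose it so that the maximal length $n$ of its sequences
  is minimal, and then with as few sequences of length $n$ as possible.
  Clearly $n\geq1$. Applying $d$ gives
  \begin{equation}
    \label{eq_derived}
    \sum_\bj \J(\bj)\Big(dp_\bj+\sum_j p_{j\bj}\,\omega_j\Big)=0 .
  \end{equation}
  The coefficient of $da$ is a new relation over $P$, in which the
  coefficients $p_\bj$ of length $n$ are replaced by $\partial_a p_\bj$.

  Any non-zero element of $R$ is sent to a non-zero constant by some
  composite of the $\partial_a$, obtained by reading one of its longest
  words. So one can assume that one coefficient of length $n$ is a
  non-zero constant. By minimality, all the parentheses in
  \eqref{eq_derived} are then zero. In length $n$, this says that the
  $p_\bj$ are constants. In length $n-1$, it then gives a non-trivial
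  $k$-linear combination of the $\omega_j$ in $dP$, a contradiction.

  For the last statement, note that $\bj\mapsto\J(\bj)$ is a morphism for
  the shuffle product, and that letters are algebraically independent.
\end{proof}

Let now $(f_i)$ be a family in $Z$, and let $P$ be a stable subring such
that every $df_i$ lies in $\Omega_P$. For a finite family, $P$ can be taken
finitely generated, by using the suffixes of the words in the $f_i$. A
subring $Q\subset P$ is \textbf{closed} if
\begin{equation*}
  g\in P\ \text{ and }\ dg\in\sum_i Q\,df_i\quad\Longrightarrow\quad g\in Q .
\end{equation*}

\begin{thm}
  \label{thm_criterion}
  The smallest closed subring of $P$ is $B\cap P$. The family $(f_i)$ is
  free if and only if the forms $df_i$ are linearly independent over some
  closed subring of $P$.
\end{thm}
\begin{proof}
  Let $Q$ be the intersection of all closed subrings, which is closed.
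  By \eqref{eq_B}, $B\cap P$ is closed, so $Q\subset B$. Let
  $M=\sum_i Q\,df_i$. The elements $q\in Q$ such that $dq\in M$ form a
  closed subring, hence $dQ\subset M$. As $Q$ is closed, one gets
  $M\cap dP=dQ$.

  Choose a basis $(\omega_j)$ of a complement of $dQ$ in the vector space
  $M$. The associated elements $\J(\bj)$ lie in $B$ by \eqref{eq_B}, and
  are linearly independent over $P$ by Lemma \ref{lem_ddms}.

  Let $B'=\sum_\bj Q\,\J(\bj)$. We show by induction on the length of $\bj$
  that $\int\J(\bj)\,\omega\in B'$ for all $\omega\in M$. This is clear if
  $\omega$ is one of the $\omega_j$, so let $\omega=dq$ with $q\in Q$. One
  has $\int dq=q-\ep(q)$ and
  \begin{equation*}
    \int\J(j\bj)\,dq=q\,\J(j\bj)-\int\J(\bj)\,q\,\omega_j ,
  \end{equation*}
  where $q\,\omega_j\in M$. This completes the induction. It follows that
  $B'$ is preserved by the operators $b\mapsto\int b\,df_i$, so that
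  $B'=B$.

  Thus the $\J(\bj)$ form a basis of $B$ over $Q$ that contains $1$ and
  stays independent over $P$. Comparing coefficients gives $B\cap P=Q$.
  In the same way, a relation $\sum_i b_i\,df_i=0$ with
  $b_i=\sum_\bj q_{i,\bj}\,\J(\bj)$ splits into the relations
  $\sum_i q_{i,\bj}\,df_i=0$. So the $df_i$ are independent over $B$ if and
  only if they are independent over $Q$. One concludes by Lemma
  \ref{lem_basic}.
\end{proof}

Here is a first application, which shows that arithmetic conditions
appear as soon as there are three generators.

\begin{prop}
  \label{prop_resonance}
  Let $y,t$ be distinct letters and $\alpha\in k$. The triple
  \begin{equation*}
    f_1=y,\qquad f_2=[yt]+\alpha\,[ty],\qquad f_3=[ytt]
  \end{equation*}
  is free if and only if $\alpha$ is not the inverse of a positive integer.
\end{prop}
\begin{proof}
  One has $df_2=t\,dy+\alpha y\,dt$ and $df_3=\frac12t^2\,dy$. If
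  $\alpha=1/n$, then $d(y^nt)=ny^{n-1}df_2$. Hence $y^nt\in B$ and
  $t\in\Frac B$, so that $df_1$ and $df_3$ are dependent over $B$.

  Otherwise, take $P=k[y,t]$ and $Q=k[y]$. Suppose that $g\in P$ and
  $dg=\sum q_i\,df_i$ with $q_i\in Q$. The equality of mixed partial
  derivatives gives $q_2+q_3t=\alpha\,(yq_2)'$. This forces $q_3=0$ and,
  by the assumption on $\alpha$, also $q_2=0$. So $g\in Q$, and $Q$ is
  closed. The coefficients of $dy$ show that the $df_i$ are independent
  over $Q$.
\end{proof}

The existence of a relation of degree at most $N$ is a Zariski closed
condition on $\alpha$, and so holds for finitely many $\alpha$ only. Hence
the degree of the first relation is unbounded, even for generators of
degrees $1$, $2$ and $3$.

\section{Sub-algebras with three generators}

In this section, the alphabet is $\{y,t\}$ and $\NN=\{0,1,2,\dots\}$. The
symbols $u$ and $v$ no longer denote parameters.

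\begin{thm}
  \label{thm_three}
  Given a polynomial $\Phi$ in $m\geq 1$ variables with integer
  coefficients, one can compute an integer $s$ and a homogeneous element
  $f\in Z$ with rational coefficients such that the triple
  \begin{equation*}
    y,\qquad z=s\,[yt]+[ty],\qquad f
  \end{equation*}
  is free if and only if $\Phi$ has no zero in $\NN^m$.
\end{thm}

The proof occupies the next four subsections. The idea is that the
sub-algebra generated by $y$ and $z$ contains a product $yu$ without
containing $u$, so that $u$ behaves like a function with a pole at $y=0$.
The element $f$ is a sum of iterated primitives involving $u$. Integration
by parts produces a relation when the pole can be cancelled, and this is
arranged to happen exactly at the zeros of $\Phi$.

Let $r\geq1$ be an upper bound for the total degree of $\Phi$, and set
\begin{equation*}
  s=(r+1)^{m+1}-1,\qquad e_i=(r+1)^m+(r+1)^{i-1}\quad(1\leq i\leq m).
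\end{equation*}
For $\beta\in\NN^m$, let $|\beta|=\sum\beta_i$ and
$e(\beta)=\sum\beta_ie_i$. Expansion in base $r+1$ shows that the integers
$e(\beta)$ with $|\beta|\leq r$ are distinct and at most $s$. On the other
hand, $e(\beta)>s$ if $|\beta|>r$.

\subsection{Two polynomial rings}

For $0\leq j\leq s-1$, let
\begin{equation*}
  u_j=[y^{s-1-j}t],\qquad w_j=y\,u_j+j\,u_{j-1},
\end{equation*}
where the last term is absent if $j=0$. Write $u=u_0$ and $w=w_0=yu$. For
$j<s-1$, one has $du_j=u_{j+1}\,dy$ and $dw_j=w_{j+1}\,dy$. Moreover
$u_{s-1}=t$ and $w_{s-1}=z$. For $1\leq e\leq s+1$, let
\begin{equation*}
  x_e=\int y^{e-1}w\,dy
  =\sum_{i=0}^e(-1)^i\frac{e!}{(e-i)!}\,y^{e-i}\,[y^{s+i}t].
\end{equation*}
Consider the subrings
\begin{align*}
  P_0&=k[y,u_0,\dots,u_{s-1},x_1,\dots,x_{s+1}],\\
  Q&=k[y,w_0,\dots,w_{s-1},x_1,\dots,x_{s+1}].
\end{align*}
The ring $P_0$ is stable. Since $y$ and the $[y^nt]$ are Lyndon words for
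$y<t$, the listed generators of $P_0$ are algebraically independent. So are
those of $Q$, because
\begin{equation*}
  Q\subset P_0\subset Q[1/y].
\end{equation*}
All the generators of $Q$ are obtained from $y$ and $z$ by products and
integrations against $dy$. Hence $Q\subset B$ for every family that contains
$y$ and $z$.

The forms $dy$ and $dz=st\,dy+y\,dt$ are linearly independent over
$\Frac R$. For $q\in Q[1/y]$, one has
\begin{equation}
  \label{eq_dq}
  dq=Dq\;dy+\frac{\partial q}{\partial z}\,dz,
\end{equation}
where partial derivatives refer to the generators of $Q$ and
\begin{equation*}
  D=\frac{\partial}{\partial y}
  +\sum_{j=0}^{s-2}w_{j+1}\frac{\partial}{\partial w_j}
  +w\sum_{e=1}^{s+1}y^{e-1}\frac{\partial}{\partial x_e}.
\end{equation*}
The derivation $D$ preserves $Q$ and lowers the degree in $R$ by one.

\begin{lemma}
  \label{lem_pole}
  Let $g\in P_0$ and $q\in Q$ be such that
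  $dg+uq\,dy\in Q\,dy+Q\,dz$. Then $g\in Q$ and $q\in yQ$.
\end{lemma}
\begin{proof}
  By \eqref{eq_dq}, $Dg+wq/y$ lies in $Q$. If $g=p/y^n$ with $n\geq1$ and
  $p\in Q\setminus yQ$, then $Dg=(y\,Dp-np)/y^{n+1}$ has a pole of order at
  least two along $y=0$, which is impossible. So $g\in Q$. Then $y$ divides
  $wq$ in $Q$, hence divides $q$.
\end{proof}

Let $\cH=k[x_1,\dots,x_{s+1}]$. For $H\in\cH$, define a vector
$h(H)=(h_0,\dots,h_s)$ in $Q^{s+1}$ by
\begin{equation*}
  h_0=H,\qquad h_1=\sum_e y^{e-1}\frac{\partial H}{\partial x_e},\qquad
  h_{i+1}=Dh_i\quad(1\leq i<s).
\end{equation*}
Then $DH=wh_1$, and the Leibniz rule gives
\begin{equation}
  \label{eq_leibniz}
  D^nH=\sum_{i=1}^n\binom{n-1}{i-1}w_{n-i}\,h_i\qquad(1\leq n\leq s).
\end{equation}

\begin{lemma}
  \label{lem_system}
  The solutions in $Q^{s+1}$ of the system
  \begin{equation}
    \label{eq_system}
    dh_0=wh_1\,dy,\qquad dh_i=h_{i+1}\,dy\quad(1\leq i<s),\qquad
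    dh_s\in Q\,dy
  \end{equation}
  are exactly the vectors $h(H)$ for $H\in\cH$.
\end{lemma}
\begin{proof}
  By \eqref{eq_dq}, the system says that no $h_i$ depends on $z=w_{s-1}$,
  that $Dh_0=wh_1$, and that $Dh_i=h_{i+1}$ for $1\leq i<s$.

  Call order of $q\in Q$ the largest $j$ such that $q$ depends on $w_j$, or
  $-1$ if there is none. If $q$ has order $j$ with $0\leq j\leq s-2$, then
  $Dq$ has order exactly $j+1$. If $q$ has order $-1$, then $Dq$ has order
  at most $0$.

  In $h(H)$, the entry $h_0$ has order $-1$, and $h_i$ has order at most
  $i-2$ for $i\geq1$. So $h(H)$ is a solution.

  Conversely, let $h$ be a solution. If $h_1$ had order $j\geq0$, then
  $h_{s-j}$ would have order $s-1$, which is excluded. So $h_1$ has order
  $-1$. Then $Dh_0=wh_1$ has order at most $0$, so $h_0$ has order $-1$
  too. Setting $w=0$ in this equation gives $\partial h_0/\partial y=0$.
  Therefore $h_0\in\cH$ and $h=h(h_0)$.
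\end{proof}

\subsection{Construction of the third generator}

Write $\xi_i=x_{e_i}$, and $\xi^\nu=\prod\xi_i^{\nu_i}$ for $\nu\in\NN^m$. A
dot denotes the usual scalar product of vectors indexed by $0,\dots,s$.

\begin{lemma}
  \label{lem_encoding}
  One can compute a vector $c\in Q^{s+1}$ with rational coefficients such
  that, with
  \begin{equation*}
    \cS=\{H\in\cH \mid c\cdot h(H)\in yQ\},
  \end{equation*}
  the following statements hold.
  \begin{itemize}
  \item[(i)] If $\Phi(\nu)=0$ with $\nu\in\NN^m$, then $\cS$ contains
    $\xi^\nu x_{s+1}^j$ for all $j\geq0$.
  \item[(ii)] If $\Phi$ has no zero in $\NN^m$, then $\cS=0$.
  \item[(iii)] For some integer $\kappa$, the entry $c_0$ is homogeneous of
    degree $\kappa$, and $c_i$ is homogeneous of degree $\kappa+\deg w+i$
    for $i\geq1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $\overline{Q}$ be the ring generated by the $w_j$ and the $x_e$, and
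  let $q\mapsto\overline q$ be the substitution $y=0$, from $Q$ to
  $\overline Q$. The truncated Taylor expansion
  \begin{equation*}
    \tau:Q\to\overline{Q}[T]/(T^{s+1}),\qquad
    \tau(q)=\sum_{n=0}^s\overline{D^nq}\;\frac{T^n}{n!}
  \end{equation*}
  is a ring morphism. It preserves degrees if $T$ has degree one. As
  $Dx_e=y^{e-1}w$, one has $\tau(x_e)=x_e+\sigma_e$, where
  \begin{equation*}
    \sigma_e=\frac{w}{e}\,T^e+\text{higher powers of }T
  \end{equation*}
  has its coefficients in $\QQ[w_0,\dots,w_{s-1}]$. In particular
  $\sigma_{s+1}=0$.

  Let $\sigma^\beta=\prod_i\sigma_{e_i}^{\beta_i}$. This is zero if
  $|\beta|>r$. If $|\beta|\leq r$, its lowest term is a non-zero rational
  multiple of $w^{|\beta|}T^{e(\beta)}$. Expand $\Phi$ as
  \begin{equation*}
    \Phi(\nu)=\sum_{|\beta|\leq r}\varphi_\beta\binom{\nu}{\beta},
    \qquad\text{where }\binom{\nu}{\beta}=\prod_i\binom{\nu_i}{\beta_i}.
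  \end{equation*}
  We look for a $\overline Q$-linear form $\lambda$ on
  $\overline{Q}[T]/(T^{s+1})$ and an integer $N\geq0$ such that
  \begin{equation*}
    \lambda(\sigma^\beta)=\varphi_\beta\,w^N\xi^\beta
    \qquad\text{for } |\beta|\leq r .
  \end{equation*}
  Set $\lambda(T^n)=0$ if $n$ is not of the form $e(\beta)$. Since the
  $e(\beta)$ are distinct, the other values $\lambda(T^n)$ are subject to a
  square triangular system, whose diagonal entries are powers of $w$ up to
  non-zero rational factors. For $N=0$, this system has a unique solution
  in $\overline Q[1/w]$. Choose $N$ so as to clear its denominators. As
  $\sigma^\beta$ and $\xi^\beta$ have the same degree, $\lambda(T^n)$ is
  homogeneous of degree $\kappa+n$, with $\kappa=N\deg w$. It involves only
  the $w_j$ and the $\xi_i$.

  Now define
  \begin{equation*}
    c_0=\lambda(1),\qquad
    c_i=\sum_{n=i}^s\binom{n-1}{i-1}\,w_{n-i}\,\frac{\lambda(T^n)}{n!}
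    \quad(1\leq i\leq s).
  \end{equation*}
  Then (iii) holds, because $\deg w_j=\deg w-j$. By \eqref{eq_leibniz}, one
  has $\overline{c\cdot h(H)}=\lambda\tau(H)$, so $\cS$ is the kernel of
  $\lambda\tau$ on $\cH$. The binomial formula gives
  \begin{equation*}
    \lambda\tau(\xi^\nu)
    =\sum_{\beta\leq\nu}\binom{\nu}{\beta}\xi^{\nu-\beta}\lambda(\sigma^\beta)
    =\Phi(\nu)\,w^N\xi^\nu .
  \end{equation*}
  Since $\tau(x_{s+1})=x_{s+1}$, this proves (i).

  For (ii), call extra variables the $x_e$ that are not among the $\xi_i$.
  They occur neither in the $\sigma_e$ nor in the $\lambda(T^n)$. So for
  a monomial $\mu$ in the extra variables,
  \begin{equation*}
    \lambda\tau(\xi^\nu\mu)=\Phi(\nu)\,w^N\xi^\nu\mu+\cdots,
  \end{equation*}
  where the omitted terms have smaller total degree than $\mu$ in the extra
  variables. If $\Phi$ never vanishes on $\NN^m$, it follows that
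  $\lambda\tau$ is injective on $\cH$.
\end{proof}

Define a vector $v=(v_0,\dots,v_s)$ by
\begin{equation*}
  v_0=\int uc_0\,dy,\qquad v_1=\int(uc_1-wv_0)\,dy,\qquad
  v_i=\int(uc_i-v_{i-1})\,dy
\end{equation*}
for $2\leq i\leq s$. The third generator is
\begin{equation*}
  f=\int v_s\,dy .
\end{equation*}
By Lemma \ref{lem_encoding} (iii), the $v_i$ and $f$ are homogeneous. For
every $h\in Q^{s+1}$, one has
\begin{multline}
  \label{eq_parts}
  d(v\cdot h)=u\,(c\cdot h)\,dy+v_0\,(dh_0-wh_1\,dy)\\
  +\sum_{0<i<s}v_i\,(dh_i-h_{i+1}\,dy)+v_s\,dh_s .
\end{multline}
When $h=h(H)$ with $H\in\cH$, Lemma \ref{lem_system} reduces this to
\begin{equation}
  \label{eq_parts_H}
  d(v\cdot h)=u\,(c\cdot h)\,dy+Dh_s\;df .
\end{equation}

\subsection{When $\Phi$ has a zero}

Suppose that $\Phi(\nu)=0$ with $\nu\in\NN^m$, and let
$H_j=\xi^\nu x_{s+1}^j$ for $0\leq j\leq s$. These elements lie in $\cS$.
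Since $uy=w$, the right-hand side of \eqref{eq_parts_H} for $H_j$ belongs to
$Q\,dy+Q\,df$. As $Q\subset B$, it follows from \eqref{eq_B} that
\begin{equation*}
  v\cdot h(H_j)\in B\qquad(0\leq j\leq s).
\end{equation*}
The Wronskian of the $H_j$ is
\begin{equation*}
  \det(D^nH_j)_{0\leq n,j\leq s}
  =(\xi^\nu)^{s+1}\,(Dx_{s+1})^{s(s+1)/2}\prod_{j=0}^s j!\,,
\end{equation*}
which is not zero. By \eqref{eq_leibniz}, the vectors $h(H_j)$ are therefore
linearly independent over $\Frac Q$. Cramer's rule then shows that
$v_s\in\Frac B$. Since $df=v_s\,dy$, the triple $(y,z,f)$ is not free by
Lemma \ref{lem_basic}.

\subsection{When $\Phi$ has no zero}
\label{sec_nozero}

In this case $\cS=0$. We will apply Theorem \ref{thm_criterion} to the stable
subring
\begin{equation*}
  P=P_0[v_0,\dots,v_s]
\end{equation*}
and to its subring $Q$. Note that $dy$, $dz$ and $df$ lie in $\Omega_P$.

Set $x_0=1$, and $\tilde v_e=v\cdot h(x_e)$ for $0\leq e\leq s$. One has
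$h(1)=(1,0,\dots,0)$ and, for $1\leq e\leq s$,
\begin{equation*}
  h(x_e)=\big(x_e,\ y^{e-1},\ (e-1)y^{e-2},\ \dots,\ (e-1)!,\ 0,\ \dots,\ 0\big),
\end{equation*}
with $(e-1)!$ in position $e$. So the $v_i$ and the $\tilde v_e$ are related
by a triangular matrix that is invertible over $Q$. The last entry of each
$h(x_e)$ is constant, so \eqref{eq_parts_H} gives
\begin{equation}
  \label{eq_flat}
  d\tilde v_e=u\,(c\cdot h(x_e))\,dy\ \in\ \Omega_{P_0}.
\end{equation}
If a $k$-linear combination $\sum\alpha_e\,d\tilde v_e$ lies in $dP_0$, then
$\sum\alpha_ex_e\in\cS$ by Lemma \ref{lem_pole}, and so all $\alpha_e$ vanish.
By Lemma \ref{lem_ddms}, $P$ is therefore a polynomial ring over $P_0$ in the
$\tilde v_e$, and hence also in the $v_i$.

Let $\delta_e$ be the $P_0$-linear derivation $\partial/\partial\tilde v_e$ of
$P$. It commutes with $\partial_y$ and $\partial_t$. Indeed, the commutators
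are derivations that vanish on $P_0$ and, by \eqref{eq_flat}, on
$\tilde v_0,\dots,\tilde v_s$.

\begin{lemma}
  The subring $Q$ of $P$ is closed with respect to the triple $(y,z,f)$.
\end{lemma}
\begin{proof}
  Let $g\in P$ satisfy
  \begin{equation}
    \label{eq_closed}
    dg=q_1\,dy+q_2\,dz+q_3\,v_s\,dy
  \end{equation}
  with $q_1,q_2,q_3\in Q$. We prove that $g\in Q$ by induction on the total
  degree of $g$ in the variables $\tilde v_e$.

  Since $v_s$ is a $Q$-linear combination of these variables, applying
  $\delta_e$ to the coefficients of \eqref{eq_closed} gives
  \begin{equation*}
    d(\delta_eg)=q_3\,\delta_e(v_s)\,dy\ \in\ Q\,dy .
  \end{equation*}
  Each $\delta_eg$ is zero or has smaller degree than $g$, hence lies in $Q$ by
  induction. Therefore $g=g_0+v\cdot h$ for some $g_0\in P_0$ and
  $h\in Q^{s+1}$.

  Now compute $dg$ by \eqref{eq_parts} and compare with \eqref{eq_closed}, as
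  polynomials in the $v_i$. The terms of degree one show that $h$ satisfies
  \eqref{eq_system}, so $h=h(H)$ for some $H\in\cH$. The terms of degree zero
  give
  \begin{equation*}
    dg_0+u\,(c\cdot h(H))\,dy=q_1\,dy+q_2\,dz .
  \end{equation*}
  By Lemma \ref{lem_pole}, $g_0\in Q$ and $H\in\cS$. So $H=0$ and $g=g_0$ lies
  in $Q$.
\end{proof}

Finally, $dy$, $dz$ and $df=v_s\,dy$ are linearly independent over $Q$,
because $v_s$ is transcendental over $P_0$. By Theorem \ref{thm_criterion},
the triple $(y,z,f)$ is free. This ends the proof of Theorem
\ref{thm_three}.\qed

\section{Sub-algebras of convergent words}

Let us return to the alphabet $\{0,1\}$, and write $y=[1]$ and $t=[0]$. The
words that begin with $1$ and end with $0$ are called convergent, and they
span $\As$. The five sub-algebras of \cite[\S 3.3]{chapoton} have the
following sets of generators:
\begin{itemize}
\item[(A)] $[10]$, $[100]$ and $[110]$;
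\item[(B)] all $[10^\ell]$ with $\ell\geq1$;
\item[(C)] the generators of (B), together with $[110]$;
\item[(D)] all convergent words that begin with $10$;
\item[(E)] the generators of (D), together with $[110]$.
\end{itemize}

\begin{thm}
  \label{thm_words}
  The sub-algebras (A), (B) and (C) are free on the given generators. The
  sub-algebras (D) and (E) are not isomorphic to free zinbiel algebras.
\end{thm}
\begin{proof}
  The derivation $\partial_0$ vanishes on the subring $k\oplus\As$ and sends
  $t$ to the unit. So $t$ is transcendental over this subring, and the forms
  \begin{equation*}
    d[110]=[10]\,dy,\qquad d[10^\ell]=\frac{t^\ell}{\ell!}\,dy\quad(\ell\geq1)
  \end{equation*}
  are linearly independent over it. By Lemma \ref{lem_basic}, the family (C)
  is free, and so are its sub-families (A) and (B).

  Let $L$ be (D) or (E). One computes
  \begin{align*}
    [10]\prec[10]&=[1010]+2\,[1100],\\
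    [10]\prec[100]&=[10100]+3\,[11000],\\
    [100]\prec[10]&=[10010]+2\,[10100]+3\,[11000].
  \end{align*}
  The first two lines show that $L$ contains $[1100]$ and $[11000]$, in
  addition to $[100]$ and $[1000]$. These four words have distinct bidegrees,
  counting the letters $0$ and $1$. The three products above are the only
  products of two convergent words in these bidegrees. It follows that the
  four words are linearly independent modulo $\As\prec\As$, hence modulo
  $L\prec L$. But they do not form a free family, because
  \begin{equation*}
    [1100]\prec[1000]=\int[100]\,[1000]\,dy=[11000]\prec[100].
  \end{equation*}
  One concludes by Lemma \ref{lem_abstract}.
\end{proof}

The last identity is one of the relations of $\As$ observed in
\cite[\S 2]{chapoton}. No such test can decide freeness in general.

\begin{thm}
  \label{thm_undecidable}
  Let $k=\QQ$ and fix $n\geq1$. If $n\leq2$, there is an algorithm that
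  decides whether $n$ elements of a free zinbiel algebra form a free family.
  If $n\geq3$, there is no such algorithm, even for homogeneous elements of
  $\As$. Nor is there, for $n\geq3$, an algorithm that decides whether $n$
  homogeneous elements of $\As$ generate a sub-algebra isomorphic to a free
  zinbiel algebra.
\end{thm}
\begin{proof}
  One element is free if and only if it is not zero. For two elements, by
  Theorem \ref{thm_two}, it is enough to write them as polynomials in Lyndon
  words and to compute the rank of their Jacobian matrix.

  Let $n\geq3$. By the theorem of Davis, Putnam, Robinson and Matiyasevich
  \cite{matiyasevich}, no algorithm decides whether a polynomial $\Phi$ with
  integer coefficients has a zero in non-negative integers. Take the triple of
  Theorem \ref{thm_three}, and add $n-3$ new letters both to the alphabet and
  to the family. If $\Phi$ has a zero, the resulting family is not free. If
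  $\Phi$ has no zero, it is free by Theorem \ref{thm_criterion}, with the same
  rings $P$ and $Q$ as in Section \ref{sec_nozero}. Indeed, the differentials
  of the new letters occur neither in $dP$ nor in $dy$, $dz$, $df$.

  The alphabet now has $n-1$ letters. Send them to the elements
  \begin{equation*}
    g_\ell=[10^\ell]\prec[10^{n-\ell}]\qquad(1\leq\ell\leq n-1)
  \end{equation*}
  of $\As$, which all have degree $n+2$. The forms
  $dg_\ell=[10^{n-\ell}]\,t^\ell\,dy/\ell!$ are linearly independent over
  $k\oplus\As$, so this defines an injective zinbiel morphism. One obtains in
  this way $n$ homogeneous elements of $\As$, computable from $\Phi$, that form
  a free family if and only if $\Phi$ has no zero.

  For the last statement, consider a finite family of homogeneous elements
  that generates a sub-algebra $L$. By Lemma \ref{lem_abstract}, the family is
  free if and only if it is linearly independent modulo $L\prec L$ and $L$ is
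  isomorphic to a free zinbiel algebra. The first condition is decided by
  linear algebra in finitely many degrees, so the second one is undecidable.
\end{proof}

\subsection{Remarks and questions}

The last section of \cite{chapoton} contains two more questions of freeness,
related to variants of multiple zeta values. For alternating values, the words
$(-1)$ and $(1,0)$ form a free pair by Theorem \ref{thm_two}, since the two
sides of (iv) are non-zero and begin with different letters. For multiple
Landen values, a free triple of degrees $1,2,3$ in two letters was sought.
Proposition \ref{prop_resonance} gives infinitely many. The alternating pair
and the triple with $\alpha=0$ can also be handled by the results of
\cite{nakamura}.

The assumption on the characteristic matters already for $C_{0,1}$. Over the
integers, let $\gamma_n=[10]^n/n!$, which is the right-parenthesized zinbiel
product of $n$ copies of $[10]$. Then
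$[110]\prec\gamma_{p-1}=p\,[1]\prec\gamma_p$, so the pair $([10],[110])$ is not
free in any characteristic $p>0$. We do not know how to describe the free
pairs in positive characteristic.

The generators in Theorem \ref{thm_three} are linear combinations of words. We
do not know whether freeness is decidable for finite sets of words.

\end{document}
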